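# A short proof of the FFAST theorem: a $k$-sparse DFT from $O(k)$ samples in $O(k\log k)$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The FFAST algorithm of Pawar and Ramchandran computes an $n$-length DFT with $k=O(n^\delta)$ randomly located non-zero coefficients, for any $0<\delta<1$. It uses $m=O(k)$ samples and $O(k\log k)$ operations, and fails with probability $O(1/m)$. Its analysis combines density evolution, tree-like neighborhoods, martingale concentration and graph expansion. We prove the theorem with one union bound and one halving argument, and obtain $m<3.7k$ for every $\delta$.

Three sub-sampling stages split the spectrum into blocks on which they act as independent random hash functions. The union bound shows that they leave only a constant number of coefficients undecoded in any block. Further stages, costing $o(k)$ samples in total, always resolve such leftovers. An optional appendix lowers the sample cost to $2.45k$, again for every $\delta$.

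## I. Introduction

The Fast Fourier Transform computes the Discrete Fourier Transform (DFT) of an $n$-length signal from all $n$ samples in $O(n\log n)$ operations. When only $k\ll n$ coefficients are non-zero, one would like both costs to depend on $k$ alone. Pawar and Ramchandran [1] achieved this for random supports with FFAST (Fast Fourier Aliasing-based Sparse Transform). The algorithm sub-samples the signal at several rates, which aliases the spectrum into bins. It then repeatedly peels off a coefficient that is alone in its bin.

The analysis in [1] follows the decoder round by round. We look only at where it ends. If the decoder fails, the undecoded frequencies form a *stopping set*: no bin contains exactly one of them. We rule out stopping sets directly, in the same two regimes as [1].

- In the *very-sparse* regime, $\delta\le 1/3$, three co-prime stages hash the frequencies independently. One union bound excludes stopping sets of all sizes.
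- In the *less-sparse* regime, $1/3<\delta<1$, the three stages share a common factor, which splits the problem into many very-sparse ones. The same union bound excludes stopping sets above a constant size. A few small auxiliary stages make the smaller ones impossible.

Two caveats apply. First, as in [1], the result is asymptotic, arithmetic is exact, and the designer chooses a length $n$ with suitable divisors. Some such restriction is unavoidable, since a prime length has no non-trivial uniform sub-sampling. Second, the algorithm is that of [1], but our lengths and sampling periods in the less-sparse regime are different (see Remark VII.3). The number of stages depends only on $\delta$, but it is much larger than in [1]. It affects only lower-order terms, though we do not propose this design for practical sizes.

Section II states the problem, Section III the results, and Section IV reviews earlier work. Section V reduces decoding to stopping sets. Sections VI and VII treat the two regimes, Section VIII counts samples and operations, and Section IX concludes.

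## II. Problem formulation, notation and preliminaries

### A. Problem formulation

Let $\omega=e^{2\pi\imath/n}$ and consider the signal

$$x[j]=\sum_{q=1}^{k}a_q\,\omega^{\ell_q j},\qquad j\in\mathbb Z_n .$$

The frequencies $\ell_q$ are independent and uniform on $\{0,\dots,n-1\}$. The complex amplitudes $a_q$ are independent of each other and of the frequencies, and have continuous (atomless) distributions. The DFT is $X[\ell]=\sum_{q:\,\ell_q=\ell}a_q$, and its support is almost surely $\{\ell_1,\dots,\ell_k\}$. The task is to list the non-zero coefficients and their locations. Appendix B covers supports drawn without repetition.

Complex arithmetic, exponentials, arguments and reading a sample have unit cost. Asymptotic notation refers to $k\to\infty$ with $\delta$ fixed.

| Notation | Meaning |
|---|---|
| $n$, $k$ | Signal length and sparsity |
| $\delta$ | Sparsity index, $k=O(n^\delta)$ |
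| $m$, $r=m/k$ | Number of samples and oversampling ratio |
| $d$ | Number of stages |
| $\eta$ | Bins per coefficient in each of the three main stages |

### B. Standard tools

1. *Chinese Remainder Theorem (CRT).* If $F_1,\dots,F_D$ are pairwise co-prime, reduction modulo each of them is a bijection $\mathbb Z_{F_1\cdots F_D}\to\prod_i\mathbb Z_{F_i}$.
2. *Prime number theorem.* For fixed $D$, the first $D$ primes above $P$ are all $(1+o(1))P$ as $P\to\infty$.
3. *Chernoff bound.* A binomial variable of mean $\mu$ exceeds $(1+\xi)\mu$ with probability at most $e^{-\xi^2\mu/3}$, for $0<\xi\le1$.
4. *FFT.* A DFT of any length $f$ takes $O(f\log f)$ operations [16].

## III. Main results

The following is Theorem III.1 of [1], with the choice of length and the constant made explicit.

**Theorem III.1.** *Fix $0<\delta<1$. For every large enough $k$ and every $N\ge k^{1/\delta}$, there are a length $n=\Theta(N)$ and an explicit front-end with $O(1)$ stages for which the FFAST algorithm has the following properties.*

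1. ***Sample complexity:*** *it reads $m=rk$ samples, with $r<3.7$.*
2. ***Computational complexity:*** *it performs $O(k\log k)$ operations.*
3. ***Probability of success:*** *it outputs $X$ with probability at least $1-O(1/m)$.*

*The implied constants do not depend on $N$.*

*Proof.* By Lemma V.2, the algorithm succeeds almost surely when the support contains no stopping set. This holds with probability $1-O(1/k)$, by Proposition VI.2 if $N\ge k^3$ and by Proposition VII.2 if $N<k^3$. Section VIII gives the costs and shows that $m=\Theta(k)$. ∎

**Theorem III.2.** *Theorem III.1 remains true with $r<2.45$.*

Theorem III.2 needs one more lemma and is proved in Appendix A. The proof of Theorem III.1 does not use it.

**Remark III.3 (Oversampling ratio).** The ratio reported in [1] grows with $\delta$, whereas ours does not.

| $\delta$ | $1/3$ | $2/3$ | $0.99$ | $0.999$ | $0.9999$ |
|---|---|---|---|---|---|
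| $r$ in [1] | 2.45 | 3.14 | 3.74 | 4.64 | 5.51 |
| Theorem III.1 | 3.7 | 3.7 | 3.7 | 3.7 | 3.7 |
| Theorem III.2 | 2.45 | 2.45 | 2.45 | 2.45 | 2.45 |

## IV. Related work

The closest work is [1]. We take from it the algorithm, the ratio test, the view of co-prime stages as balls and bins, and the use of a common factor to split the problem into blocks. It also uses a union bound, but only after density evolution and concentration have removed most coefficients. The analyses of sparse Walsh–Hadamard transforms in [2], [3] likewise track the decoder first and then finish by expansion.

Ghazi et al. [4] analyze two-dimensional peeling for $k=O(\sqrt n)$ with constant success probability, and use Reed–Solomon decoding for larger $k$. Algorithms for worst-case supports, such as [5]–[7], pay additional logarithmic factors in the number of samples. Among them, [5] locates an isolated frequency from the phase of two samples, and [6] isolates frequencies using the CRT.

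Our ingredients have precedents. Stopping sets were introduced in [8]. Bounding their expected number through generating functions is standard [9], and [10] applies a stopping-set union bound to the hashing model used here. The halving argument is folklore, and a version of it underlies the aliasing filters of Kapralov, Velingker and Zandieh [11]. Backing up a peeling decoder with a small second structure is the idea behind Raptor codes [12] and the stash of Belazzougui, Kucherov and Walzer [13]. Tables that peel every small set are studied in [14]. Appendix A adapts the death-process method of Janson and Luczak [15].

Our contribution is a front-end that realizes such a backup with ordinary FFAST stages. This reduces every $\delta$ to three independent hash functions, for which the union bound alone already gives $r<4$.

## V. Computing the DFT by peeling

### A. The sub-sampling front-end

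A *stage* is specified by a divisor $f$ of $n$, its *modulus*. It reads the $2f$ samples $x[jn/f+\sigma]$, for $0\le j<f$ and $\sigma\in\{0,1\}$, and computes two $f$-length DFTs:

$$y_\sigma[b]=\frac1f\sum_{j=0}^{f-1}x[jn/f+\sigma]\,e^{-2\pi\imath jb/f}=\sum_{\ell\equiv b\ (\mathrm{mod}\ f)}X[\ell]\,\omega^{\sigma\ell}.\tag{1}$$

The residue class $b$ modulo $f$ is called a *bin*, and $(y_0[b],y_1[b])$ is its observation.

### B. The peeling decoder

A bin passes the *ratio test* if $y_0\ne0$ and $y_1/y_0=\omega^\ell$ for some $\ell\in\mathbb Z_n$, which is read off from the argument. While some bin passes, the decoder outputs $X[\ell]=y_0$ and subtracts $(y_0,\,y_0\omega^\ell)$ from the bin of $\ell$ in every stage.

**Definition V.1.** A *stopping set* is a non-empty set $R$ of frequencies such that no bin of any stage contains exactly one element of $R$.

**Lemma V.2.** *Almost surely, every output of the decoder is correct, and the undecoded part of the support is either empty or a stopping set.*

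*Proof.* Condition on the frequencies. The coefficients on the support are independent and atomless, hence almost surely non-zero. Take any $\ell$ and any subset $T$ of the support with $|T|\ge2$. Then

$$\sum_{v\in T}X[v]\,(\omega^v-\omega^\ell)\neq0$$

almost surely, because some factor $\omega^v-\omega^\ell$ is non-zero. There are finitely many pairs $(\ell,T)$, so this holds for all of them at once.

By (1) and induction on the decoding steps, a bin therefore passes exactly when it contains one undecoded frequency, and the output is then correct. The decoder halts when no such bin remains. ∎

## VI. Construction and analysis for the very-sparse regime ($N\ge k^3$)

### A. A union bound for balls and bins

Consider three tables of bins. Each ball picks a uniformly random bin in each table, and all choices are independent. As before, a non-empty set of balls is a stopping set if no bin contains exactly one of its members.

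**Lemma VI.1.** *Fix $0<\lambda<\sqrt e$ and an integer $s_0\ge2$. Suppose there are at most $K$ balls and each table has at least $K/\lambda$ bins. Then a stopping set of size at least $s_0$ exists with probability $O(K^{-s_0/2})$.*

*Proof.* Adding balls preserves stopping sets, so assume there are exactly $K$. Fix $s$ of them, and put $u=s/K$. Let $\pi$ be the probability that no bin of a given table, of size $f$, contains exactly one of these $s$ balls. Since $e^z-z=\sum_{i\ne1}z^i/i!$ has non-negative coefficients,

$$\pi=\frac{s!}{f^s}\,[z^s](e^z-z)^f\le\frac{s!}{(fz)^s}\,(e^z-z)^f\qquad\text{for all }z>0 .$$

For $0\le z\le2$ we have $z^3\le(z^2+z^4)/2$ and $\sum_{i\ge4}z^i/i!\le z^4/12$, so

$$e^z-z\le1+\tfrac7{12}z^2+\tfrac16z^4\le e^{7z^2/12}.$$

Take $z=\sqrt{s/f}\le\sqrt{\lambda u}\le2$. Using $s!\le es\,(s/e)^s$, we get

$$\pi\le es\,(s/f)^{s/2}e^{-5s/12}\le es\,\big(\lambda u\,e^{-5/6}\big)^{s/2}.$$

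The number of ways to choose the $s$ balls is

$$\binom Ks\le\frac{K^s}{s!}\,e^{-s(s-1)/(2K)}\le e^{1/2}\Big(\frac{e^{2-u}}{u^2}\Big)^{s/2}.$$

The three tables are independent. Writing $\theta=(\lambda/\sqrt e)^3$, we conclude that

$$\Pr(\text{some stopping set has size }s)\le e^{7/2}s^3\,\big(\theta\,u\,e^{1-u}\big)^{s/2}.\tag{2}$$

Now $\theta<1$, and $ue^{1-u}\le\min\{1,\,es/K\}$. The sum of (2) over $s\ge s_0$ is therefore at most

$$e^{7/2}\sum_{s\ge s_0}s^3\Big(\frac{e\theta s}{K}\Big)^{s_0/2}\theta^{(s-s_0)/2}=O(K^{-s_0/2}).\qquad∎\tag{3}$$

Through Section VIII we fix $\lambda=1.64$ and $\eta=0.61$. The analysis of the failure probability uses only that Lemma VI.1 holds for $\lambda$ and that $\lambda\eta>1$.

### B. The front-end and its probability of failure

Use three stages with pairwise co-prime moduli $F_1,F_2,F_3=(\eta+o(1))k$, for example three consecutive integers starting from an odd one. Let $n$ be any multiple of $F_1F_2F_3$. Since $F_1F_2F_3\le k^3\le N$, we can choose $N\le n\le2N$.

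**Proposition VI.2.** *For this front-end, the support contains a stopping set with probability $O(1/k)$.*

*Proof.* Regard each draw $\ell_q$ as a ball, and its residues modulo $F_1,F_2,F_3$ as its bins. By the CRT, these residues are independent and uniform. A stopping set of frequencies has at least two elements, and choosing one draw for each gives a stopping set of balls. Apply Lemma VI.1 with $s_0=2$ and $K=\lfloor\lambda\min_iF_i\rfloor$, which is at least $k$ when $k$ is large. ∎

## VII. Construction and analysis for the less-sparse regime ($k^{1/\delta}\le N<k^3$)

### A. The front-end

Set

$$Q=\Big\lceil\sqrt{k^3/N}\,\Big\rceil,\qquad\mu=\frac kQ,\qquad t=\Big\lceil\log_2\frac{8}{1-\delta}\Big\rceil .$$

Then $Q\le k$, and

$$\mu\ge\tfrac12\sqrt{N/k}\ge\tfrac12\,k^{(1-\delta)/2}.\tag{4}$$

Take the first $3t$ primes above $P=(\eta\mu)^{1/t}$ and divide them into three groups of $t$. Let $F_1,F_2,F_3$ be the products of the groups. These are pairwise co-prime, and $F_i=(\eta+o(1))\mu$ because $P\to\infty$ by (4). The signal length is

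$$n=QF_1F_2F_3=\Theta(k^3/Q^2)=\Theta(N).$$

The front-end has two kinds of stages.

- There are three *main stages*, with moduli $QF_1$, $QF_2$ and $QF_3$.
- For each choice of $t-1$ of the $3t$ primes there is one *auxiliary stage*, whose modulus is $Q$ times their product.

Call each residue class modulo $Q$ a *block*. Every modulus is a multiple of $Q$, so every bin lies inside one block. Write a frequency in block $b$ as $b+Qw$, with *quotient* $0\le w<F_1F_2F_3$. Two frequencies of a block share a bin of modulus $Qg$ exactly when their quotients agree modulo $g$.

### B. Small stopping sets do not exist

**Lemma VII.1.** *If $R$ lies in one block and $1\le|R|<2^t$, then some auxiliary bin contains exactly one element of $R$.*

*Proof.* Start with the quotients of $R$. While at least two remain, the CRT gives one of the $3t$ primes modulo which they are not all congruent. Keep only the smallest non-empty residue class modulo that prime. This at least halves their number.

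After at most $t-1$ rounds a single quotient remains, and no other quotient of $R$ agrees with it modulo all the primes used. Any auxiliary stage that includes those primes isolates it. ∎

### C. Probability of failure

**Proposition VII.2.** *For this front-end, the support contains a stopping set with probability $O(1/k)$.*

*Proof.* Bins lie inside blocks, so the part of a stopping set in any block that it meets is again a stopping set. By Lemma VII.1, that part has at least $2^t$ elements. It thus suffices to bound the probability that the draws in some block contain a stopping set of size at least $2^t$ for the three main stages.

Fix a block, and let $K=\lfloor\lambda\min_iF_i\rfloor=(\lambda\eta+o(1))\mu$. The number of draws in the block is binomial with mean $\mu$. Since $\lambda\eta>1$, it exceeds $K$ with probability $e^{-\Omega(\mu)}$.

Condition on which draws fall in the block, and suppose there are at most $K$. Their quotients are independent and uniform modulo $F_1F_2F_3$. By the CRT, the main stages act on them as the three tables of Lemma VI.1, which we apply with $s_0=2^t$. Summing over the $Q$ blocks gives the bound

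$$Q\left(e^{-\Omega(\mu)}+O\big(\mu^{-2^{t-1}}\big)\right).$$

By (4) and the choice of $t$, we have $\mu^{2^{t-1}}=\Omega(k^2)$. As $Q\le k$, the bound is $O(1/k)$. ∎

**Remark VII.3 (Why the front-end was changed).** For $1/3<\delta<0.73$, Section VII-D of [1] proposes six stages, with $k=\Theta(QF^2)$, $n=\Theta(QF^6)$, $Q=F^a$ and $0<a\le9$. There, a frequency in a block is a pair $(g,h)$ whose coordinates each take about $F^3$ values. Three stages depend only on $g$, and the other three only on $h$. Every rectangle $\{g,g'\}\times\{h,h'\}$ is then a stopping set. The expected number of rectangles in the support has order $k^4Q^{-3}F^{-12}=\Theta(F^{a-4})$. This is unbounded for $a>4$, that is, for $\delta>3/5$, so we do not use that design.

## VIII. Sample and computational complexity

1. **Sub-sampling.** In both regimes the three main stages read $(6\eta+o(1))k$ samples. Each of the $\binom{3t}{t-1}=O(1)$ auxiliary stages reads $O(QP^{t-1})=O(k/P)=o(k)$ samples. Hence $m=(3.66+o(1))k$, which is below $3.7k$ for large $k$.

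2. **Short DFTs.** There are $2d=O(1)$ transforms of length $O(k)$, costing $O(k\log k)$ in total.

3. **Peeling.** Keep a queue of bins to be tested, initially containing all of them. After each output, append the $d$ bins that changed. There are at most $k$ outputs, so the cost is $O(m+dk)=O(k)$.

This completes the proof of Theorem III.1.

## IX. Conclusion

The FFAST theorem follows from two facts. Three independent hash functions rarely leave a large stopping set, and a set of fewer than $2^t$ frequencies has a member that is isolated by $t-1$ primes. Together they give an oversampling ratio that does not grow with $\delta$. The price is the number of auxiliary stages, which is polynomial in $1/(1-\delta)$.

## Appendix

### A. Proof of Theorem III.2

Let

$$\lambda^*=\min_{0<\alpha<1}\frac{-\ln(1-\alpha)}{\alpha^2}.$$

The function being minimized is convex, as it equals $\sum_{i\ge1}\alpha^{i-2}/i$. At $\alpha=0.715$ its value lies between $2.455$ and $2.456$, and its slope lies between $-0.005$ and $0$. Hence $2.453<\lambda^*<2.456$.

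We use McDiarmid's inequality [17]: if $H$ is a function of $K$ independent variables, and changing one variable changes $H$ by at most $c$, then $\Pr(H\ge\mathbb EH+a)\le e^{-2a^2/(Kc^2)}$ for $a>0$.

**Lemma A.1.** *Fix $0<\lambda<\lambda^*$ and $0<\epsilon<1$. With $K$ balls and at least $K/\lambda$ bins per table, a stopping set of size greater than $\epsilon K$ exists with probability $e^{-\Omega(K)}$.*

*Proof.* Remove the balls one at a time, and call *step $j$* the step at which $j$ balls are present. Step $j$ inspects table $j\bmod3$. If some ball is alone in its bin there, the step removes one such ball. Otherwise the step *stalls*, and removes some ball anyway.

The first removal from a stopping set $R$ is a stall, at a step $j\ge|R|$. It therefore suffices to show that each step $j>\epsilon K$ stalls with probability $e^{-\Omega(K)}$, uniformly in $j$. Fix such a step, and write $j=\alpha^3K$.

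*Reduction to one table.* Generate the model by placing $K$ numbered tokens independently and uniformly in each table. Then join the tokens into balls, one token per table, by an independent uniformly random matching. Let each step choose the lowest-numbered eligible token of the table it inspects, and only then expose that token's two partners.

Given all the bins and the past, the matching of the remaining tokens is uniform. So in the table inspected at step $j$, every step $i\not\equiv j\pmod3$ removes a uniformly random remaining token.

The process in this table can thus be realized as follows. Give its tokens independent exponential lifetimes of mean $1$. Steps $i\equiv j\pmod3$ follow the rule above and take no time. Every other step waits until a remaining token dies, and removes it.

*The time of step $j$.* By memorylessness, step $j$ is reached at a time $\tau$ that is a sum of independent exponential variables $E_i$ of mean $1/i$, over $j<i\le K$ with $i\not\equiv j\pmod3$. Hence

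$$\mathbb E\tau=\tfrac23\ln(K/j)+O(1/j)=-2\ln\alpha+o(1).$$

For $\beta>0$ we have $\mathbb Ee^{-\beta E_i}=(1+\beta/i)^{-1}\le e^{-\beta/i+\beta^2/(2i^2)}$, and $\sum_{i>j}i^{-2}\le1/j$. For any $\xi>0$, Markov's inequality with $\beta=\xi j$ gives

$$\Pr(\tau\le\mathbb E\tau-\xi)\le e^{-\xi^2j/2}.\tag{5}$$

*The probability of a stall.* Since $\lambda<\lambda^*$, we have $1-e^{-\lambda\alpha^2}<\alpha$ on $(0,1]$. By compactness there is a $\xi>0$, depending only on $\lambda$ and $\epsilon$, such that

$$\rho\,(1-e^{-\lambda\rho})\le\alpha^3-2\xi\qquad\text{whenever }\epsilon^{1/3}\le\alpha\le1\text{ and }0\le\rho\le\alpha^2e^{2\xi}.$$

Call a token *long-lived* if its lifetime exceeds $\mathbb E\tau-\xi$. For large $K$, this has probability $\rho\le\alpha^2e^{2\xi}$. Let $H$ count the long-lived tokens that share a bin with another long-lived token. If the table has $f\ge K/\lambda$ bins, then for large $K$,

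$$\mathbb EH=K\rho\big(1-(1-\rho/f)^{K-1}\big)\le K\rho\,(1-e^{-\lambda\rho})+O(1)\le j-\xi K .$$

Changing the bin and lifetime of one token changes $H$ by at most $2$. McDiarmid's inequality gives

$$\Pr(H\ge j)\le e^{-\xi^2K/2}.\tag{6}$$

If step $j$ stalls and $\tau>\mathbb E\tau-\xi$, then all $j$ remaining tokens are long-lived and none is alone in its bin. In that case $H\ge j$. The lemma now follows from (5) and (6). ∎

*Proof of Theorem III.2.* Take $\lambda=2.452$ and $\eta=0.408$, so that $\lambda<\lambda^*$ and $\lambda\eta>1$. We claim that Lemma VI.1 holds for this $\lambda$.

Lemma A.1 handles the sizes $s>K/20$. The derivation of (2) required only $\lambda\le4$, and now $e\theta<10$. For $s\le K/20$ we therefore have $\theta ue^{1-u}\le10s/K\le1/2$. As in (3), the sizes $s_0\le s\le K/20$ contribute at most

$$e^{7/2}\sum_{s\ge s_0}s^3\,(10s/K)^{s_0/2}\,2^{-(s-s_0)/2}=O(K^{-s_0/2}).$$

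This proves the claim. The remaining arguments of Sections VI–VIII apply unchanged, and give $m=(2.448+o(1))k$. ∎

### B. Supports drawn without repetition

Both theorems also hold when the support is a uniformly random $k$-subset. Make $k'=k+\lceil4k^2/n\rceil=(1+o(1))k$ independent draws. Propositions VI.2 and VII.2 still hold for $k'$ draws with the same front-ends, because $\lambda\eta>1$.

The expected number of repeated draws is at most $k'^2/(2n)\le2k^2/n$. By Markov's inequality, at least $k$ distinct values appear with probability at least $1/2$. Given this event, the first $k$ distinct values form a uniform $k$-subset, and any stopping set among them is a stopping set among all the draws. The bound on the failure probability therefore at most doubles.
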